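\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\def\bR{\mathbf{R}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fp{\mathfrak{p}}
\def\fq{\mathfrak{q}}
\def\fH{\mathfrak{H}}
\def\fK{\mathfrak{K}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cJ{\mathcal{J}}
\def\cL{\mathcal{L}}
\def\cV{\mathcal{V}}
\def\scrD{\mathscr{D}}
\def\eps{\epsilon}
\def\la{\langle}
\def\ra{\rangle}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\fDom}{\operatorname{Form-Dom}}
\newcommand{\Tr}{\operatorname{trace}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ran}{\operatorname{ran}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}

\begin{document}

\title[Kantorovich Duality for Quantum Densities]{An Elementary Proof of Kantorovich Duality\\ for Quantum Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

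\begin{abstract}
Caglioti, Golse and Paul proved a Kantorovich duality theorem for the quantum analogue of the quadratic Wasserstein distance, by means of the Fenchel-Rockafellar theorem in the space of bounded operators. We give a one-page proof which uses no separation, extension or minimax theorem. An optimal coupling is obtained as a weak limit of averages of pure states, chosen one after the other, and the only estimate needed is the expansion of a squared Hilbert-Schmidt norm. The proof applies to any nonnegative self-adjoint cost and any two density operators, and it gives a dimension-free error bound for the averages. As complements, we recover the existence of optimal potentials and the structure of optimal couplings.
\end{abstract}

\maketitle

\section{Introduction}\label{S-Intro}

Let $\mu$ and $\nu$ be Borel probability measures on $\bR^d$ with finite second moments. The least cost of transporting $\mu$ to $\nu$ can be computed either from couplings or from potentials:
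$$
\min_{\pi\in\Pi(\mu,\nu)}\iint|x-y|^2\pi(dxdy)=\sup_{\substack{\phi,\psi\in C_b(\bR^d)\\ \phi(x)+\psi(y)\le|x-y|^2}}\left(\int\phi\,d\mu+\int\psi\,d\nu\right),
$$
where $\Pi(\mu,\nu)$ is the set of probability measures with marginals $\mu$ and $\nu$. This is the Kantorovich duality formula (Theorem 1.3 in \cite{Villani}).

Golse, Mouhot and Paul \cite{GMP} introduced a quantum version of the left hand side. Probability measures are replaced by density operators on $\fH=L^2(\bR^d)$, i.e. nonnegative operators of trace $1$. We denote their set by $\cD(\fH)$. The couplings of $R,S\in\cD(\fH)$ form the set
$$
\cC(R,S):=\{F\in\cD(\fH\otimes\fH)\text{ s.t. }\Tr_2F=R\text{ and }\Tr_1F=S\}\,,
$$
where $\Tr_j$ is the partial trace over the $j$-th factor. The cost is the unbounded self-adjoint operator
\begin{equation}\label{DefC}
C:=\sum_{j=1}^d\left((x_j-y_j)^2-\hbar^2(\partial_{x_j}-\partial_{y_j})^2\right)\ge0\,,
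\end{equation}
and $MK_\hbar(R,S)^2$ is the infimum of $\Tr(F^{1/2}CF^{1/2})$ over $\cC(R,S)$. The main theorem of Caglioti, Golse and Paul (Theorem 2.2 in \cite{CGP}) states that, if $R$ and $S$ have finite energy, this infimum is attained and
\begin{equation}\label{IntroDual}
MK_\hbar(R,S)^2=\sup_{\substack{A=A^*,\,B=B^*\in\cL(\fH)\\ A\otimes I+I\otimes B\le C}}\Tr(RA+SB)\,.
\end{equation}

The proof in \cite{CGP} applies the Fenchel-Rockafellar theorem in $\cL(\fH\otimes\fH)$. After two Legendre transforms have been computed, this produces a positive functional on the algebra of all bounded operators, which is not yet a coupling. It has to be split into a trace-class part and a singular part, and the singular part has to be shown to vanish (Lemmas 3.1--3.3 in \cite{CGP}). Finally, its value on the unbounded operator $C$ has to be identified with the transport cost, with the help of the appendices of \cite{CGP}.

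\smallskip
In the present article we prove \eqref{IntroDual} without leaving the set of density operators. Think of $A$ and $B$ as prices, initially $0$. Pick a pure state which is almost the cheapest one for $C-A\otimes I-I\otimes B$, let $\rho,\sigma$ be its marginals, add $\eps(R-\rho)$ to $A$ and $\eps(S-\sigma)$ to $B$, and repeat. Let $\tau$ be the right hand side of \eqref{IntroDual}. Expanding a square shows that the average $F_N$ of the first $N$ pure states satisfies
\begin{equation}\label{IntroEst}
\Tr(F_N^{1/2}CF_N^{1/2})+\tfrac{\eps N}2\left(\|R-\Tr_2F_N\|_2^2+\|S-\Tr_1F_N\|_2^2\right)\le\tau+3\eps\,,
\end{equation}
where $\|\cdot\|_2$ is the Hilbert-Schmidt norm. With $\eps=N^{-1/2}$, any weak limit point of $F_N$ is a coupling of cost at most $\tau$. This gives at once the duality formula and the existence of an optimal coupling. Besides elementary properties of the trace, we use only the spectral theorem, Fatou's lemma for series, and the weak compactness of the unit ball of a Hilbert space.

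The results are stated in Section \ref{S-Results}. The complete proof of duality consists of Lemma \ref{L-Cost} and Section \ref{S-Dual}. Sections \ref{S-Pot}--\ref{S-Struct} and the Appendix play no role in it. They follow the ideas of \cite{CGP} in condensed form, and show that the three other main results of that paper can also be reached without its lemmas. Section \ref{S-Ex} contains an example.

\smallskip
We end this introduction with a discussion of earlier work. The Fenchel-Rockafellar argument of \cite{CGP} is also the one used in the lecture notes \cite{Golse}. It was extended to general cost operators by Bunth, Pitrik, Titkos and Virosztek \cite{BPTV}, so that the generality of Theorem \ref{T-Dual} below is not new, and to barycenters by Gerolin and Lin \cite{GL}. Skalski, Todorov and Turowska \cite{STT} derived a duality formula from the extension of states on a $C^*$-algebra. Their cost is bounded, and their couplings are abstract states, so that neither the passage to density operators nor the passage to unbounded costs is part of that argument. Our last step is a standard tightness argument; related statements are Lemma 3.3 in \cite{CGP} and Theorem 1.4 in Friedland, Ge and Zhi \cite{FGZ}.

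The iteration is borrowed from convex optimization. It is the dual subgradient method with primal averaging (see Nedi\'c and Ozdaglar \cite{NO}), and the computation leading to \eqref{IntroEst} is the ``drift-plus-penalty'' estimate (see Neely \cite{Neely}), a relative of Blackwell's approachability argument \cite{Blackwell}. Freund and Schapire \cite{FS} deduced von Neumann's minimax theorem from an iteration of a similar kind, and Korman, McCann and Seis \cite{KMS} proved a classical transport duality by quadratic penalization of the marginals. Our contribution is the observation that this iteration, run in the Hilbert-Schmidt norm, is insensitive both to the dimension and to the unboundedness of $C$, and can therefore replace all the convex analysis in the proof of \eqref{IntroDual}.

\section{Main Results}\label{S-Results}

We first fix the meaning of the cost. Let $T\ge0$ be a self-adjoint operator on a separable Hilbert space, with spectral measure $E$. For every vector $\psi$, set
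$$
\la\psi|T|\psi\ra:=\int_{[0,\infty)}\lambda\,\la\psi|E(d\lambda)|\psi\ra\in[0,+\infty]\,.
$$
This is finite exactly on $\fDom(T)=\Dom(T^{1/2})$. If $F\ge0$ is trace-class, with an orthonormal basis of eigenvectors $\Phi_k$ and eigenvalues $\lambda_k$, we write, as in \cite{CGP} and with $0\cdot\infty=0$,
$$
\cE_T(F):=\Tr(F^{1/2}TF^{1/2})=\sum_k\lambda_k\la\Phi_k|T|\Phi_k\ra\in[0,+\infty]\,.
$$

\begin{Lem}\label{L-Cost}
There are vectors $u_n$, depending on $T$ only, such that
\begin{equation}\label{Series}
\cE_T(F)=\sum_n\la u_n|F|u_n\ra
\end{equation}
for all trace-class $F\ge0$. Hence, on such operators, $\cE_T$ is additive, positively homogeneous, and sequentially lower semicontinuous for the weak operator topology.
\end{Lem}

\begin{proof}
Join orthonormal bases of the ranges of $E([m,m+1))$, $m=0,1,\ldots$, into one basis $(\xi_n)$, and set $u_n:=T^{1/2}\xi_n$. On each of these ranges $T^{1/2}$ is bounded and self-adjoint, so that Parseval's identity gives, for every $\psi$,
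$$
\sum_n|\la u_n|\psi\ra|^2=\sum_m\|T^{1/2}E([m,m+1))\psi\|^2=\la\psi|T|\psi\ra\,.
$$
Take $\psi=\Phi_k$, multiply by $\lambda_k$ and sum over $k$ to get \eqref{Series}. Lower semicontinuity follows by Fatou's lemma.
\end{proof}

\subsection{The quantum Kantorovich duality}

Let $\fK$ be the set of pairs $(A,B)$ of bounded self-adjoint operators on $\fH$ such that
$$
\la\psi|A\otimes I+I\otimes B|\psi\ra\le\la\psi|C|\psi\ra\quad\text{ for all }\psi\in\fDom(C)\,.
$$

\begin{Thm}[Quantum duality]\label{T-Dual}
Let $\fH$ be a separable Hilbert space, let $C\ge0$ be self-adjoint on $\fH\otimes\fH$, and let $R,S\in\cD(\fH)$. Then, in $[0,+\infty]$,
$$
\min_{F\in\cC(R,S)}\Tr(F^{1/2}CF^{1/2})=\sup_{(A,B)\in\fK}\Tr(RA+SB)\,.
$$
In particular, the minimum is attained.
\end{Thm}

In the rest of this section, $\fH=L^2(\bR^d)$ and $C$ is the operator \eqref{DefC}. We set $H:=|x|^2-\hbar^2\Delta_x$, and assume that $R$ and $S$ have finite energy:
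$$
M:=2\cE_H(R)+2\cE_H(S)<\infty\,.
$$
Theorem 2.2 in \cite{CGP} is this special case of Theorem \ref{T-Dual}. The common value is then at most $M$ (see Lemma \ref{L-Energy}). The next three theorems are Theorems 2.4--2.6 in \cite{CGP}, with some misprints corrected.

\subsection{Existence of optimal potentials}

Let $(e_i)$ and $(f_k)$ be orthonormal bases of $\Ker(R)^\perp$ and $\Ker(S)^\perp$ with $Re_i=r_ie_i$ and $Sf_k=s_kf_k$. Their algebraic spans $\cJ_0[R]$ and $\cJ_0[S]$ lie in $\fDom(H)$, because $M<\infty$.

\begin{Def}\label{D-Class}
The class $\tilde\fK(R,S)$ consists of the pairs $(\fa,\fb)$ of Hermitian forms on $\cJ_0[R]$ and $\cJ_0[S]$ such that

\noindent
(a) the forms $v:=2H-\fa$ and $w:=2H-\fb$ are nonnegative, and
$$
\Lambda(v,w):=\sum_ir_i\la e_i|v|e_i\ra+\sum_ks_k\la f_k|w|f_k\ra<\infty\,;
$$
(b) $\fa\otimes I+I\otimes\fb\le C$ on the algebraic tensor product $\cJ_0[R]\otimes\cJ_0[S]$.
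\end{Def}

A nonnegative Hermitian matrix with finite trace defines a trace-class operator. Thus (a) means that the matrix $(\sqrt{r_ir_j}\la e_i|\fa|e_j\ra)$ defines a trace-class operator $R^{1/2}\fa R^{1/2}\le2R^{1/2}HR^{1/2}$ on $\Ker(R)^\perp$, and likewise for $\fb$. This is therefore the class described in \cite{CGP} by means of Gelfand triples.

\begin{Thm}[Optimal potentials]\label{T-Pot}
One has
$$
MK_\hbar(R,S)^2=\max_{(\fa,\fb)\in\tilde\fK(R,S)}\Tr(R^{1/2}\fa R^{1/2}+S^{1/2}\fb S^{1/2})\,.
$$
If $R$ and $S$ have finite rank, then $\fa$ and $\fb$ are operators on the finite-dimensional spaces $\Ker(R)^\perp$ and $\Ker(S)^\perp$.
\end{Thm}

\subsection{Structure of optimal couplings}

\begin{Thm}[Optimality criterion]\label{T-Crit}
Let $(A,B)\in\fK$, and let $L$ be the operator $C-A\otimes I-I\otimes B$ with domain $\Dom(C)$. Every density operator with range in $\Ker(L)$ is an optimal coupling of its marginals, and $(A,B)$ attains the supremum in Theorem \ref{T-Dual} for these marginals. Conversely, if $(A,B)$ attains the supremum for $R,S$, then every optimal coupling of $R$ and $S$ has its range in $\Ker(L)$; in particular $\Ker(L)\ne\{0\}$.
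\end{Thm}

Let $Q_j$ be the multiplication by $x_j$, let $P_j:=-i\hbar\partial_{x_j}$, and set
$$
(Z_1,\ldots,Z_{2d}):=(Q_1,\ldots,Q_d,P_1,\ldots,P_d)\,,
$$
$$
\scrD_j:=\tfrac i\hbar[P_j,\cdot\,]\,,\qquad\scrD_{d+j}:=-\tfrac i\hbar[Q_j,\cdot\,]\,,\qquad1\le j\le d\,,
$$
so that $\scrD_kH=2Z_k$. In statement (1) below, commutators are understood as quadratic forms on $\cV:=\fDom(H\otimes I+I\otimes H)$, which contains the range of $F^{1/2}$ by Lemma \ref{L-Energy}. When $R$ has finite rank, $H^R$ and $Z_k^R$ are the operators on $\Ker(R)^\perp$ defined by the quadratic forms of $H$ and $Z_k$, and likewise for $S$.

\begin{Thm}\label{T-Struct}
Let $F$ be an optimal coupling of $R$ and $S$.

\noindent
(1) Let $(A,B)\in\fK$ attain the supremum, and set $\cA:=\frac12(H-A)$, $\cB:=\frac12(H-B)$. Each $\Phi\in\Ran(F^{1/2})$ lies in $\Dom(C)$, with $C\Phi=(A\otimes I+I\otimes B)\Phi$. For $1\le k\le2d$,
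$$
F^{1/2}(I\otimes Z_k-\scrD_k\cA\otimes I)F^{1/2}=F^{1/2}(Z_k\otimes I-I\otimes\scrD_k\cB)F^{1/2}=0\,.
$$
(2) Let $R,S$ have finite rank, let $(A,B)\in\tilde\fK(R,S)$ be optimal, and set $\cA':=\frac12(H^R-A)$, $\cB':=\frac12(H^S-B)$. Then $F$ has its range in $\Ker(R)^\perp\otimes\Ker(S)^\perp$. If $C'$ is the operator on that space defined by the form of $C$, then $(C'-A\otimes I-I\otimes B)F=0$. For all operators $X$ on $\Ker(R)^\perp$ and $Y$ on $\Ker(S)^\perp$,
$$
\begin{aligned}
F^{1/2}\Big(\sum_k[X,Z_k^R]\otimes Z_k^S-[X,\cA']\otimes I\Big)F^{1/2}&=0\,,\\
F^{1/2}\Big(\sum_kZ_k^R\otimes[Y,Z_k^S]-I\otimes[Y,\cB']\Big)F^{1/2}&=0\,.
\end{aligned}
$$
\end{Thm}

The finite rank identities of \cite{CGP} correspond to $X=P_j^R,Q_j^R$ and $Y=P_j^S,Q_j^S$.

\section{Proof of Theorem \ref{T-Dual}}\label{S-Dual}

Let $\tau$ be the supremum in the theorem. If $(A,B)\in\fK$, and if $F\in\cC(R,S)$ has eigenvectors $\Phi_k$ and eigenvalues $\lambda_k$, then
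$$
\Tr(RA+SB)=\sum_k\lambda_k\la\Phi_k|A\otimes I+I\otimes B|\Phi_k\ra\le\cE_C(F)\,.
$$
Hence every coupling costs at least $\tau$, and it remains to find one which costs at most $\tau$. If $\tau=+\infty$, take $R\otimes S$. Assume henceforth that $\tau<+\infty$.

\subsection{Step 1: choosing a pure state}

Let $\eps>0$, and let $A,B$ be any bounded self-adjoint operators. Let $\gamma\in\bR$ be the infimum of $\la\psi|C-A\otimes I-I\otimes B|\psi\ra$ over the unit vectors of $\fDom(C)$. Then $(A+\gamma I,B)\in\fK$, so that $\gamma+\Tr(RA+SB)\le\tau$. Choose a unit vector $\psi$ which achieves the infimum within $\eps$, and call $\rho,\sigma$ the marginals of $|\psi\ra\la\psi|$. Then
\begin{equation}\label{Choice}
\la\psi|C|\psi\ra+\Tr\big(A(R-\rho)+B(S-\sigma)\big)\le\tau+\eps\,.
\end{equation}

\subsection{Step 2: averaging}

Fix $N\ge1$ and $\eps:=N^{-1/2}$. Start from $A_0=B_0=0$. Given $A_n,B_n$, let $\psi_n,\rho_n,\sigma_n$ be provided by Step 1, and set
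$$
A_{n+1}:=A_n+\eps(R-\rho_n)\,,\qquad B_{n+1}:=B_n+\eps(S-\sigma_n)\,.
$$
These operators are self-adjoint and Hilbert-Schmidt; put $D_n:=\|A_n\|_2^2+\|B_n\|_2^2$. One has $\|R-\rho_n\|_2^2\le\Tr(R^2)+\Tr(\rho_n^2)\le2$, and likewise $\|S-\sigma_n\|_2^2\le2$. Expanding the squares and using \eqref{Choice},
$$
\begin{aligned}
D_{n+1}-D_n&\le2\eps\Tr\big(A_n(R-\rho_n)+B_n(S-\sigma_n)\big)+4\eps^2\\
&\le2\eps\big(\tau+3\eps-\la\psi_n|C|\psi_n\ra\big)\,.
\end{aligned}
$$
Let $F_N:=\frac1N\sum_{n=0}^{N-1}|\psi_n\ra\la\psi_n|$, with marginals $R_N$ and $S_N$. By construction, $A_N=\eps N(R-R_N)$ and $B_N=\eps N(S-S_N)$. Sum the inequality above over $0\le n<N$ and divide by $2\eps N$. Since $\cE_C$ is additive,
\begin{equation}\label{Est}
\cE_C(F_N)+\frac{\sqrt N}2\left(\|R-R_N\|_2^2+\|S-S_N\|_2^2\right)\le\tau+\frac3{\sqrt N}\,.
\end{equation}

\subsection{Step 3: passing to the limit}

Since $\cE_C\ge0$, \eqref{Est} shows that $R_N\to R$ and $S_N\to S$ in Hilbert-Schmidt norm. Since $\|F_N\|_2\le1$, a subsequence of $F_N$ converges weakly to some $F$ in the Hilbert space of Hilbert-Schmidt operators. All matrix elements converge, so that $F\ge0$, and $\Tr F\le1$ by Fatou's lemma. By \eqref{Est} and Lemma \ref{L-Cost}, one has $\cE_C(F)\le\tau$.

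It remains to identify the marginals of $F$. Let $\fp,\fq$ be orthogonal projections of finite rank on $\fH$. From $0\le\fp\otimes I-\fp\otimes\fq\le I\otimes(I-\fq)$ we get
$$
0\le\Tr(R_N\fp)-\Tr(F_N(\fp\otimes\fq))\le1-\Tr(S_N\fq)\,.
$$
The operators $\fp$, $\fq$ and $\fp\otimes\fq$ have finite rank, so that, in the limit,
$$
0\le\Tr(R\fp)-\Tr(F(\fp\otimes\fq))\le1-\Tr(S\fq)\,.
$$
Letting $\fq$ increase to $I$ gives $\Tr(F(\fp\otimes I))=\Tr(R\fp)$ for all such $\fp$, that is, $\Tr_2F=R$. By symmetry $\Tr_1F=S$. Thus $F\in\cC(R,S)$, and the theorem is proved.\qed

\section{Proof of Theorem \ref{T-Pot}}\label{S-Pot}

Set $\tau:=MK_\hbar(R,S)^2$ and $\Sigma:=\sum_k(Z_k\otimes I+I\otimes Z_k)^2$. In the notation of Definition \ref{D-Class}, the quantity to be maximized is $M-\Lambda(v,w)$. By \eqref{Parall} below, condition (b) reads
\begin{equation}\label{Constr}
\Sigma\le v\otimes I+I\otimes w\quad\text{ on }\cJ_0[R]\otimes\cJ_0[S]\,.
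\end{equation}
We must show that the minimum of $\Lambda$ over nonnegative forms satisfying \eqref{Constr} exists and equals $M-\tau$.

\subsection{Step 1: the lower bound}

Let $\fp_n$ and $\fq_n$ be the orthogonal projections on the spans of $(e_i)_{i\le n}$ and $(f_k)_{k\le n}$, and let $\Pi_n:=\fp_n\otimes\fq_n$. For each $F\in\cC(R,S)$,
\begin{equation}\label{Supp}
\|(I-\Pi_n)F^{1/2}\|_2^2\le\Tr(R(I-\fp_n))+\Tr(S(I-\fq_n))\to0\,,
\end{equation}
so that $G_n:=\Pi_nF\Pi_n\to F$. The marginals of $G_n$ are bounded above by $\fp_nR\fp_n$ and $\fq_nS\fq_n$, and its range lies in $\cJ_0[R]\otimes\cJ_0[S]$. Since $v,w\ge0$, \eqref{Constr} gives $\cE_\Sigma(G_n)\le\Lambda(v,w)$. Take $F$ optimal. By Lemmas \ref{L-Energy} and \ref{L-Cost},
$$
M-\tau=\cE_\Sigma(F)\le\Lambda(v,w)\,.
$$

\subsection{Step 2: the bound is attained}

By Theorem \ref{T-Dual}, there are $(A_n,B_n)\in\fK$ with $\Tr(RA_n+SB_n)\to\tau$. The forms $v_n:=2H-A_n$ on $\cJ_0[R]$ and $w_n:=2H-B_n$ on $\cJ_0[S]$ are bounded below and satisfy \eqref{Constr}. Testing \eqref{Constr} on product vectors shows that their infima $\alpha_n,\beta_n$ over unit vectors satisfy $\alpha_n+\beta_n\ge0$. After replacing $(A_n,B_n)$ with $(A_n+\alpha_nI,B_n-\alpha_nI)$, we may assume that $v_n,w_n\ge0$.

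Since $\Lambda(v_n,w_n)\to M-\tau$, each diagonal entry of $v_n$ and $w_n$ in the bases $(e_i)$ and $(f_k)$ is bounded in $n$. By the Cauchy-Schwarz inequality, so is every entry. Along a subsequence, all entries converge to those of two forms $v,w\ge0$. These satisfy \eqref{Constr}, which involves finitely many entries at a time, and $\Lambda(v,w)\le M-\tau$ by Fatou's lemma. Finally, if $R$ and $S$ have finite rank, then $\cJ_0[R]=\Ker(R)^\perp$ and $\cJ_0[S]=\Ker(S)^\perp$, which gives the last assertion.\qed

\section{Proof of Theorem \ref{T-Crit}}\label{S-Crit}

The operator $L$ is self-adjoint and nonnegative, with the same form domain as $C$. Every density operator $F$ on $\fH\otimes\fH$ satisfies
$$
\cE_C(F)=\cE_L(F)+\Tr(A\Tr_2F+B\Tr_1F)\,.
$$
By Theorem \ref{T-Dual}, $F$ and $(A,B)$ are both optimal for the marginals of $F$ if and only if $\cE_L(F)=0$. Now $\la\Phi|L|\Phi\ra=0$ if and only if $\Phi\in\Ker(L)$, by the spectral theorem. Hence $\cE_L(F)=0$ if and only if the range of $F$ lies in $\Ker(L)$.\qed

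\section{Proof of Theorem \ref{T-Struct}}\label{S-Struct}

\begin{proof}[Proof of (1)]
Let $\Phi\in\Ran(F^{1/2})$. By Theorem \ref{T-Crit} and Lemma \ref{L-Energy}, one has $\Phi\in\Ker(L)\cap\cV$, which gives the first assertion. Set $U_t:=e^{-itP_j/\hbar}\otimes I$ if $k=j\le d$, and $U_t:=e^{itQ_j/\hbar}\otimes I$ if $k=d+j$. Then $U_t$ preserves $\cV$, and conjugation by $U_t$ adds $t$ to $Z_k\otimes I$ and leaves the other coordinates unchanged. Therefore
$$
\begin{aligned}
g(t):=\la U_t\Phi|L|U_t\Phi\ra={}&\la\Phi|C-I\otimes B|\Phi\ra+2t\la\Phi|Z_k\otimes I-I\otimes Z_k|\Phi\ra\\
&+t^2\|\Phi\|^2-\la U_t\Phi|A\otimes I|U_t\Phi\ra\,.
\end{aligned}
$$
The function $g$ is differentiable because $\Phi\in\cV$. It is nonnegative and vanishes at $0$, so that
$$
0=\tfrac12g'(0)=\la\Phi|(Z_k-\tfrac12\scrD_kA)\otimes I-I\otimes Z_k|\Phi\ra=\la\Phi|\scrD_k\cA\otimes I-I\otimes Z_k|\Phi\ra\,.
$$
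Polarization gives the identity for $\cA$. The identity for $\cB$ follows by symmetry.
\end{proof}

\begin{proof}[Proof of (2)]
For large $n$ the right hand side of \eqref{Supp} is $0$, so that the range of $F$ lies in $\Ker(R)^\perp\otimes\Ker(S)^\perp$. On this finite-dimensional space,
$$
L':=C'-A\otimes I-I\otimes B=2\Big(\cA'\otimes I+I\otimes\cB'-\sum_kZ_k^R\otimes Z_k^S\Big)\ge0\,.
$$
Theorem \ref{T-Pot} gives $\Tr(FL')=0$, whence $L'F^{1/2}=F^{1/2}L'=0$. Consequently
$$
F^{1/2}[X\otimes I,L']F^{1/2}=F^{1/2}[I\otimes Y,L']F^{1/2}=0\,,
$$
and these are the two announced identities.
\end{proof}

\section{An Example}\label{S-Ex}

The proof of Theorem \ref{T-Dual} never asks the prices $A_N,B_N$ to converge. Indeed, there may be no optimal pair in $\fK$, even for pure states. Let $\chi$ be a normalized Gaussian, let $\phi$ be a unit vector in $\fDom(H)\setminus\Dom(H)$, and take $R=|\phi\ra\la\phi|$ and $S=|\chi\ra\la\chi|$. By \eqref{Supp}, the only coupling is the projection on $\phi\otimes\chi$. In the sense of distributions,
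$$
C(\phi\otimes\chi)=H\phi\otimes\chi+\phi\otimes H\chi-2\sum_kZ_k\phi\otimes Z_k\chi\,.
$$
Every term on the right hand side is square integrable except the first. Hence $\phi\otimes\chi\notin\Dom(C)$, and Theorem \ref{T-Crit} shows that the supremum over $\fK$ is not attained.

\appendix

\section{The Quadratic Cost and the Finite Energy Condition}

For $\psi\in\cV$, the forms of $C$ and $\Sigma$ are $\sum_k\|(Z_k\otimes I\mp I\otimes Z_k)\psi\|^2$. The parallelogram law gives
\begin{equation}\label{Parall}
\la\psi|C|\psi\ra+\la\psi|\Sigma|\psi\ra=2\la\psi|H\otimes I+I\otimes H|\psi\ra\,.
\end{equation}

\begin{Lem}\label{L-Energy}
If $M<\infty$ and $F\in\cC(R,S)$, then $F^{1/2}$ maps $\fH\otimes\fH$ continuously into $\cV$, and $\cE_C(F)+\cE_\Sigma(F)=M$.
\end{Lem}

\begin{proof}
Set $T:=H\otimes I+I\otimes H$, and let $(h_n)$ be the Hermite basis, with $Hh_n=\omega_nh_n$. In Lemma \ref{L-Cost} one can use the eigenbases $(h_m\otimes h_n)$ for $T$ and $(h_n)$ for $H$. Thus
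$$
\cE_T(F)=\sum_{m,n}(\omega_m+\omega_n)\la h_m\otimes h_n|F|h_m\otimes h_n\ra=\cE_H(R)+\cE_H(S)=\tfrac12M\,.
$$
Since $|\la u|F^{1/2}\phi\ra|^2\le\la u|F|u\ra\|\phi\|^2$ for all $u$ and $\phi$, formula \eqref{Series} gives
$$
\la F^{1/2}\phi|T|F^{1/2}\phi\ra\le\tfrac12M\|\phi\|^2\,.
$$
This is the first assertion. In particular, \eqref{Parall} applies to the eigenvectors of $F$ with positive eigenvalue, and summing it with these eigenvalues as weights gives the second.
\end{proof}

\end{document}
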